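\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ez}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Finite Morse index solutions: a short proof]{A short proof of the uniform bound for finite Morse index solutions of supercritical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Zhang showed that, in dimensions $3\le n\le 9$, solutions of $-\Delta u=\lambda f(u)$ in a bounded convex domain, with $f$ supercritical, are bounded in terms of their Morse index. We give a short proof of this theorem. We show that the average of $u$ over $B_r$ changes by at most a fixed factor as $r$ crosses an annulus in which $u$ is stable, whatever the ratio of its radii. Counting annuli then gives an interior $L^\infty$ estimate that is linear in the $L^1$ norm and exponential in the index. No blow-up or $\varepsilon$-regularity argument is needed.
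\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, let $f\in C^1(\R)$ be nonnegative, and let $\lambda\ge0$. We study classical solutions $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ of
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
-\Delta u=\lambda f(u)&\text{ in }\Omega,\\
u=0&\text{ on }\partial\Omega.
\end{array}
\right.
\end{equation}
Being superharmonic, they are nonnegative. They are critical points of $\int_\Omega\big(\frac12|\nabla u|^2-\lambda F(u)\big)\,dx$, where $F(t):=\int_0^tf(s)\,ds$, and the second variation at $u$ is
$$
Q_u(\xi):=\int\Big(|\nabla\xi|^2-\lambda f'(u)\xi^2\Big)\,dx.
$$
The \emph{Morse index} $\ind(u,\Omega')$ in an open set $\Omega'\subset\Omega$ is the largest dimension of a subspace of $C^1_c(\Omega')$ on which $Q_u$ is negative definite. If it is zero, we call $u$ \emph{stable} in $\Omega'$. Throughout, $2^*:=\frac{2n}{n-2}$.

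\subsection{Morse index and $L^\infty$ bounds}
Bahri and Lions \cite{BL} discovered that, for subcritical power-like nonlinearities, a bound on the index yields a bound on the solution. At the critical exponent this fails, because concentrating bubbles have index one. Supercritical powers and the exponential were treated through Liouville theorems by Farina \cite{F} and by Dancer and Farina \cite{DF}.

For stable solutions and arbitrary $f\ge0$, Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} proved an interior H\"older estimate in the optimal range $n\le9$. Cabr\'e \cite{C1,C2} later gave a quantitative proof, and Huang, Zhou, and Zou \cite{HZZ} recently removed the sign condition on $f$. Building on \cite{CFRS}, Figalli and Zhang \cite{FZ} passed from stable to finite index solutions for general supercritical $f$. Kumagai \cite{K} has since obtained a planar counterpart for rapidly growing nonlinearities. We know of no other proof of the theorem of \cite{FZ}.

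\subsection{Main result: the theorem of Figalli and Zhang, and an interior estimate}
Our aim is to reprove the following statement, which is \cite[Theorem 1.1]{FZ}.

\begin{thm}\label{thm:main}
Let $3\le n\le9$ and let $\Omega\subset\R^n$ be a bounded convex domain. Fix $c_0,\hat\lambda,\ez,t_0>0$, an integer $k\ge0$, and a set
$$
\mathcal K\subset\{h\in C^1(\R):\ h\ge0,\ h'\ge0,\ h(0)\ge c_0\}
$$
that is compact in $C^1_{\rm loc}(\R)$. Suppose that $u$ solves \eqref{eq:main} with $\lambda\in[0,\hat\lambda]$ and $f\in\mathcal K$, that $\ind(u,\Omega)\le k$, and that
\begin{equation}\label{eq:super}
tf(t)\ge(2^*+\ez)F(t)\qquad\text{for all }t\ge t_0.
\end{equation}
Then $\|u\|_{L^\infty(\Omega)}\le C(n,k,\mathcal K,\hat\lambda,\ez,t_0,\Omega)$.
\end{thm}

We deduce it from a local estimate, which appears to be new. It requires neither monotonicity nor compactness of the nonlinearities.

\begin{thm}\label{thm:int}
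Let $3\le n\le9$, $\ez>0$, $a\ge0$, and let $f\in C^1(\R)$ be nonnegative, with
\begin{equation}\label{eq:super2}
(2^*+\ez)F(t)\le tf(t)+a^2\qquad\text{for all }t\ge0.
\end{equation}
Let $u\in C^2(B_1)\cap L^1(B_1)$ be a nonnegative solution of $-\Delta u=f(u)$ with $\ind(u,B_1)\le k$. Then
$$
u(0)\le K^{k+1}\Big(a+\fint_{B_1}u\,dx\Big),\qquad K=K(n,\ez).
$$
\end{thm}

\subsection{About the proof}

\subsubsection{The idea}
The argument of \cite{FZ} follows a sequence of solutions that blows up. It needs a compactness theorem for such sequences, a version of the $L^\infty$ estimate of \cite{CFRS} in punctured balls, a uniform integrability estimate obtained by iterated coverings, and an $\varepsilon$-regularity theorem proved by a further blow-up. The case $\lambda\to0$ is treated separately.

We replace all of this by one inequality for one solution at one point. Let $m(r):=a+\fint_{B_r}u$. Proposition~\ref{prop:neck} states that
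$$
u\text{ stable in }\{\rho<|x|<R\}\qquad\Longrightarrow\qquad m(\rho)\le C(n,\ez)\,m(R).
$$
A solution of index $k$ cannot be unstable in $k+1$ disjoint annuli, and Theorem~\ref{thm:int} follows. To prove the inequality we test stability with $x\cdot\nabla u$ times a radial weight. The test function has to be cut off at the inner boundary. Pohozaev's identity bounds the resulting error by a small multiple of the quantity being estimated, so the error can be absorbed. Since we are content to lose a constant factor, we never have to show that $u$ or its energy is small at some scale.

\subsubsection{What is borrowed}
Beyond classical elliptic theory, we use one result without proof: the $W^{1,2}$ estimate for stable solutions from \cite{CFRS} (Theorem~\ref{thm:CFRS} below). It holds in every dimension and is also used in \cite{FZ}. We do not use the $L^\infty$ or H\"older estimates of \cite{CFRS}.

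Several ideas come from earlier work. Testing with $x\cdot\nabla u$ times a power of $|x|$ is due to Cabr\'e and Capella \cite{CC} for radial solutions, and to \cite{CFRS} in general. Lemma~\ref{lem:radial}, and its use to control the gradient by the radial derivative, are due to Cabr\'e \cite{C1}; we include a proof along his lines (another is given in \cite{HZZ}). Excluding concentration by Pohozaev's identity is an idea present in \cite{F} and \cite{FZ}, and its global use under \eqref{eq:super} goes back to Schaaf \cite{S}. The new step is Proposition~\ref{prop:neck}.

\subsubsection{On the regularity of $\Omega$}
To pass from interior to global bounds, \cite[Lemma 2.8]{FZ} refers to the moving plane argument of \cite{CFRS}, which is carried out for convex domains of class $C^1$. For these domains the same classical argument finishes our proof. In a general convex domain, however, the planes need not reach every boundary point (cf.\ \cite{BMS}). For example, no cap of a half-ball that contains a neighborhood of the center can be reflected into the half-ball. Since Theorem~\ref{thm:main} is stated for all convex domains, we supply an argument for this case in an appendix. It is not needed when $\partial\Omega$ is $C^1$.

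\subsection{Structure of the paper}
Section~\ref{sec:tools} contains the estimates on stable annuli, and Section~\ref{sec:proof} the proofs of the two theorems. Appendix~\ref{app} deals with nonsmooth convex domains.

\section{Technical tools on stable annuli}\label{sec:tools}

In this section $n,\ez,a,f,u$ are as in Theorem~\ref{thm:int}, except that the bound on the index is not used. Constants $C$ depend only on $n$ and $\ez$. We write $A(s,t):=\{s<|x|<t\}$ and $u_r:=\frac{x}{|x|}\cdot\nabla u$, and we denote by $\varphi'$ the radial derivative of a radial function $\varphi$. Set
$$
\bar u(r):=\fint_{\partial B_r}u,\qquad m(r):=a+\fint_{B_r}u.
$$
Since $u$ is nonnegative and superharmonic,
\begin{align}
m(t)\le m(s)&\le(t/s)^n\,m(t)&&\text{for }0<s\le t\le1,\label{eq:m1}\\
\bar u(r)\le m(r)&\le a+2^n\,\bar u(r)&&\text{for }0<r<1/3.\label{eq:m2}
\end{align}
For the last inequality, note that $u(x)\ge\fint_{B_{2r}(x)}u\ge2^{-n}\fint_{B_r}u$ when $|x|=r$. Also, in polar coordinates,
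\begin{equation}\label{eq:polar}
|\bar u(s)-\bar u(t)|\le C\int_{A(s,t)}|x|^{1-n}|u_r|\,dx.
\end{equation}

We start from two known estimates.

\begin{thm}[{\cite[Theorem 1.2 or Proposition 2.5]{CFRS}}]\label{thm:CFRS}
Let $v\in C^2(B_1)$ be a stable solution of $-\Delta v=g(v)$ in $B_1\subset\R^n$, with $g$ locally Lipschitz and nonnegative. Then $\|\nabla v\|_{L^2(B_{1/2})}\le C(n)\|v\|_{L^1(B_1)}$.
\end{thm}

\begin{lem}[Cabr\'e \cite{C1}]\label{lem:radial}
For $0<r\le1/4$,
$$
\int_{A(r/2,4r)}|u-\bar u(r)|\,dx\le Cr\int_{A(r/2,4r)}|u_r|\,dx.
$$
\end{lem}

\begin{proof}
Fix $t\in(0,1)$, set $v(x):=u(tx)$, and let $h\in C^1(\overline B_1)$ be harmonic with $h=v$ on $\partial B_1$. Write $\|\cdot\|$ for the norm of $L^1(\partial B_1)$. Since $v\ge h$ in $B_1$, we have $h_r\ge v_r$ on $\partial B_1$. As $h_r$ has zero mean there, $\|h_r\|\le2\|v_r\|$.

The function $z:=x\cdot\nabla h$ is harmonic and vanishes at $0$. Hence $\|z(\tau\,\cdot)\|\le C\tau\|z\|$ for $0<\tau<1$: for $\tau\le1/2$ by the interior gradient estimate, and for $\tau>1/2$ because $|z|$ is subharmonic. Therefore
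$$
\|v-h(0)\|\le\int_0^1\|z(\tau\,\cdot)\|\,\frac{d\tau}\tau\le C\|v_r\|,
\qquad\text{that is,}\qquad
\int_{\partial B_t}|u-\bar u(t)|\le Ct\int_{\partial B_t}|u_r|.
$$
Integrate over $t\in(r/2,4r)$ and use \eqref{eq:polar}.
\end{proof}

Both supercriticality and stability will enter through the function $w:=x\cdot\nabla u$. We have $2w\Delta u={\rm div}\big(2w\nabla u-|\nabla u|^2x\big)+(n-2)|\nabla u|^2$. So every radial Lipschitz function $\varphi$ with compact support in $B_1$ satisfies the Rellich--Pohozaev identity
\begin{equation}\label{eq:Rellich}
-2\int f(u)\,w\,\varphi\,dx=\int\Big(\big((n-2)\varphi+|x|\varphi'\big)|\nabla u|^2-2|x|\varphi'u_r^2\Big)\,dx.
\end{equation}

We first consider stability at a single scale. Note that \eqref{eq:ball} below controls the energy in a whole ball, inside which $u$ may be unstable.

\begin{lem}\label{lem:one}
Let $0<r\le1/4$, and assume that $u$ is stable in $A(r/2,4r)$. Then
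\begin{align}
\int_{A(r,2r)}|\nabla u|^2\,dx&\le C\int_{A(r/2,4r)}u_r^2\,dx,\label{eq:grad}\\
\int_{B_{2r}}|\nabla u|^2\,dx&\le Cr^{n-2}m(r)^2.\label{eq:ball}
\end{align}
\end{lem}

\begin{proof}
Cover $A(r,2r)$ by $C(n)$ balls of radius $r/4$ centered in it, and apply Theorem~\ref{thm:CFRS} to $u-c$ in the doubled balls, where $c$ is any constant. This gives
$$
\|\nabla u\|_{L^2(A(r,2r))}\le Cr^{-1-n/2}\|u-c\|_{L^1(A(r/2,4r))}.
$$
For $c=\bar u(r)$, Lemma~\ref{lem:radial} and the Cauchy--Schwarz inequality yield \eqref{eq:grad}. For $c=0$, \eqref{eq:m1} and Poincar\'e's inequality yield
\begin{equation}\label{eq:ann}
\int_{A(r,2r)}\big(|\nabla u|^2+r^{-2}u^2\big)\,dx\le Cr^{n-2}m(r)^2.
\end{equation}

Now let $\varphi$ be radial with $\varphi=1$ in $B_r$, $\varphi=0$ outside $B_{2r}$, and $-1/r\le\varphi'\le0$. Since $f(u)w=x\cdot\nabla F(u)$ and $F(u)\ge0$, the left-hand side of \eqref{eq:Rellich} equals
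\begin{align*}
2\int F(u)\big(n\varphi+|x|\varphi'\big)\,dx&\le\frac{2n}{2^*+\ez}\int\big(uf(u)+a^2\big)\varphi\,dx\\
&=\frac{2n}{2^*+\ez}\int\big(|\nabla u|^2\varphi+uu_r\varphi'+a^2\varphi\big)\,dx,
\end{align*}
where we used \eqref{eq:super2} and then tested the equation with $u\varphi$. Because $\frac{2n}{2^*+\ez}<n-2$, comparison with the right-hand side of \eqref{eq:Rellich} gives
$$
\int_{B_r}|\nabla u|^2\,dx\le C\int_{A(r,2r)}\big(|\nabla u|^2+r^{-2}u^2\big)\,dx+Ca^2r^n.
$$
Together with \eqref{eq:ann} and $a\le m(r)$, this proves \eqref{eq:ball}.
\end{proof}

We come to the main estimate. Its constant does not depend on $R/\rho$.

\begin{prop}\label{prop:neck}
If $0<\rho<R\le1$ and $u$ is stable in $A(\rho,R)$, then $m(\rho)\le C\,m(R)$.
\end{prop}

\begin{proof}
Since $R^2f$ also satisfies \eqref{eq:super2}, we may rescale and assume $R=1$. Let $N\ge1$ be an integer and $\gamma\in(0,1/2]$. Both will be chosen depending only on $n$ and $\ez$, and until then the constants do not depend on them. Set $r:=2^{N+3}\rho$. By \eqref{eq:m1} we may assume that $r<1/8$, and it suffices to prove that $m(r)\le Cm(1)$.

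\smallskip
\noindent{\bf Step 1: The weight and the cut-off.}
Define
$$
b:=n-2+\gamma,\qquad\eta(x):=\min\big\{|x|^{-b},\,r^{2-n}\big\}^{1/2},
$$
and note that $\eta$ is constant in $B_r$. The $N$ annuli $A(s,2s)$ with $s=2\rho,4\rho,\ldots,2^N\rho$ are disjoint and lie in $B_{r/4}$. By \eqref{eq:ball}, one of them carries energy at most $CN^{-1}r^{n-2}m(r)^2$. Fix this $s$, and set
$$
I:=\int_{A(2s,1/8)}\eta^2u_r^2\,dx,\qquad J:=\int_{A(s,2s)\cup A(1/8,1/4)}\eta^2|\nabla u|^2\,dx.
$$
The choice of $s$, and \eqref{eq:ball} at radius $1/8$, give
\begin{equation}\label{eq:J}
J\le CN^{-1}m(r)^2+Cm(1)^2.
\end{equation}

\smallskip
\noindent{\bf Step 2: Stability gives $I\le CJ$.}
The function $w$ belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$ and solves $-\Delta w=f'(u)w+2f(u)$. Let $\zeta$ be radial and Lipschitz, with compact support in $A(\rho,1)$. Testing this equation with $w\zeta^2$, we find
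$$
0\le Q_u(w\zeta)=\int w^2\zeta'^2\,dx+2\int f(u)\,w\,\zeta^2\,dx.
$$
By \eqref{eq:Rellich} with $\varphi=\zeta^2$, this reads (as in \cite[Lemma 2.1]{CFRS})
\begin{equation}\label{eq:stab}
\int\Big(\big((n-2)\zeta^2+2|x|\zeta\zeta'\big)|\nabla u|^2-\big(4|x|\zeta\zeta'+|x|^2\zeta'^2\big)u_r^2\Big)\,dx\le0.
\end{equation}
Take $\zeta=\eta$ in $A(2s,1/8)$ and $\zeta=0$ outside $A(s,1/4)$, with $|\zeta|+|x||\zeta'|\le C\eta$. The two transition annuli contribute at most $CJ$ in absolute value. In $A(2s,1/8)$ the integrand equals
$$
(n-2)\eta^2|\nabla u|^2\quad\text{where }\eta^2=r^{2-n},\qquad\quad
\eta^2\Big(\frac{b(8-b)}4u_r^2-\gamma|\nabla u|^2\Big)\quad\text{where }\eta^2=|x|^{-b}.
$$
Since $3\le n\le9$, we have $1\le b\le15/2$ and so $b(8-b)/4\ge1/2$. Hence
$$
\frac12I\le\gamma\int_{A(r,1/8)}\eta^2|\nabla u|^2\,dx+CJ.
$$
Cover $A(r,1/8)$, up to a null set, by the annuli $A(t,2t)$ with $t=2^{-j}\in(r/2,1/16]$. The enlarged annuli $A(t/2,4t)$ lie in $A(2s,1/4)$ and have bounded overlap, and on each of them $\sup\eta\le8^4\inf\eta$. Summing \eqref{eq:grad} with these weights, we get
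$$
\int_{A(r,1/8)}\eta^2|\nabla u|^2\,dx\le C\int_{A(2s,1/4)}\eta^2u_r^2\,dx\le C(I+J).
$$
Fixing $\gamma$ small, we conclude that $I\le CJ$.

\smallskip
\noindent{\bf Step 3: Absorption.}
We have $\eta^{-2}\le|x|^b+r^{n-2}$, so \eqref{eq:polar} and the Cauchy--Schwarz inequality give
$$
|\bar u(r)-\bar u(1/8)|^2\le CI\int_r^1\big(t^b+r^{n-2}\big)t^{1-n}\,dt\le CI\Big(\frac1\gamma+\frac1{n-2}\Big)\le CJ.
$$
Combining this with \eqref{eq:m1}, \eqref{eq:m2}, and \eqref{eq:J}, we obtain
$$
m(r)\le a+2^n\bar u(r)\le Cm(1)+CN^{-1/2}m(r).
$$
For $N$ large the last term is at most $m(r)/2$, and the proof is complete.
\end{proof}

\section{Counting annuli: Proof of Theorems~\ref{thm:int} and~\ref{thm:main}}\label{sec:proof}

\subsection{The interior estimate}
Let $K>1$ be larger than the constant of Proposition~\ref{prop:neck}, and suppose that $u(0)>K^{k+1}m(1)$. Then $m(1)>0$. Since $m$ is continuous and tends to $a+u(0)$ as $r\to0$, there are radii
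$$
1=r_0>r_1>\dots>r_{k+1}>0\qquad\text{with}\qquad m(r_i)=K^im(1).
$$
By Proposition~\ref{prop:neck}, for each $i=0,\dots,k$ there is $\xi_i\in C^1_c(A(r_{i+1},r_i))$ with $Q_u(\xi_i)<0$. These $k+1$ functions have disjoint supports, so $Q_u$ is negative definite on their span. This contradicts $\ind(u,B_1)\le k$ and proves Theorem~\ref{thm:int}.\qed

\subsection{The global estimate}
Let $u$ be as in Theorem~\ref{thm:main}. We may assume that $\lambda>0$ and $0\in\Omega$. By \eqref{eq:super} and the monotonicity of $f$, condition \eqref{eq:super2} holds with
$$
a^2:=(2^*+\ez)\,t_0\max_{h\in\mathcal K}h(t_0).
$$

We first bound the energy. Testing the equation with $(u-\delta)_+$ and letting $\delta\to0$ shows that $u\in W^{1,2}_0(\Omega)$ and $\int_\Omega|\nabla u|^2=\lambda\int_\Omega uf(u)$. To obtain Pohozaev's inequality without boundary regularity we use dilations, as is done for instance in \cite{RS}. Extend $u$ by zero and set $u^t(x):=u(tx)$ for $t>1$. By convexity $u^t\in W^{1,2}_0(\Omega)$, hence
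$$
(t^{2-n}-1)\int_\Omega|\nabla u|^2=\int_\Omega\big(|\nabla u^t|^2-|\nabla u|^2\big)\ge2\int_\Omega\nabla u\cdot\nabla(u^t-u)=2\lambda\int_\Omega f(u)(u^t-u).
$$
As $t\downarrow1$, we have $(u^t-u)/(t-1)\to x\cdot\nabla u$ in $L^2$. Since $\int_\Omega f(u)\,x\cdot\nabla u=-n\int_\Omega F(u)$, we deduce
$$
\int_\Omega|\nabla u|^2\le2^*\lambda\int_\Omega F(u)\le\frac{2^*}{2^*+\ez}\Big(\int_\Omega|\nabla u|^2+\lambda a^2|\Omega|\Big),
$$
and therefore
\begin{equation}\label{eq:energy}
\lambda\int_\Omega uf(u)\,dx=\int_\Omega|\nabla u|^2\,dx\le\frac{2^*}\ez\,\lambda a^2|\Omega|.
\end{equation}
In particular $\|u\|_{L^1(\Omega)}\le C(n,\ez,\Omega)\,a\sqrt\lambda$.

Next, let $B_\delta(x)\subset\Omega$ with $\delta\le1$. The function $u(x+\delta\,\cdot)$ solves an equation with nonlinearity $\delta^2\lambda f$, which satisfies \eqref{eq:super2} with $a\sqrt\lambda$ in place of $a$. So Theorem~\ref{thm:int} gives
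\begin{equation}\label{eq:local}
u(x)\le C(n,\ez,\Omega)\,K^{k+1}\delta^{-n}\,a\sqrt\lambda.
\end{equation}

If $\Omega$ is of class $C^1$, the classical moving plane method provides $\delta=\delta(\Omega)>0$ such that $u$ attains its maximum at distance at least $\delta$ from $\partial\Omega$ (see \cite{FLN} and \cite[proof of Corollary 1.4]{CFRS}). The theorem then follows from \eqref{eq:local}. For an arbitrary bounded convex domain, it follows from \eqref{eq:energy} and \eqref{eq:local} by Proposition~\ref{prop:bdry} below.\qed

\begin{rem}
For convex domains of class $C^1$ we have proved the explicit bound
$$
\|u\|_{L^\infty(\Omega)}\le C(n,\ez,\Omega)\,K^{k+1}a\sqrt\lambda
$$
for every nonnegative $f\in C^1(\R)$ satisfying \eqref{eq:super2}.
\end{rem}

\appendix

\section{Convex domains that are not of class $C^1$}\label{app}

Fix the data of Theorem~\ref{thm:main}, and let $\U$ be the set of all solutions that satisfy its hypotheses with $\lambda>0$. In this appendix constants are uniform over $\U$. We use only the two bounds \eqref{eq:energy} and \eqref{eq:local}; the Morse index plays no further role.

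\begin{prop}\label{prop:bdry}
The set $\U$ is bounded in $L^\infty(\Omega)$.
\end{prop}

Let $S$ be the set of points of $\overline\Omega$ in no neighborhood of which $\U$ is uniformly bounded. It is compact, and $S\subset\partial\Omega$ by \eqref{eq:local}. We must show that $S=\emptyset$. We shall move planes inside a cylinder whose lateral boundary avoids $S$. On that boundary we need the following analogue of the monotonicity of positive harmonic functions that vanish on a Lipschitz graph \cite[Chapter 11]{CS}. For $q\in\partial\Omega$, let
$$
T_q:=\{t(x-q):\ x\in\Omega,\ t>0\}
$$
be the open convex cone of directions that enter $\Omega$ at $q$.

\begin{lem}\label{lem:mono}
Let $q\in\partial\Omega\setminus S$ and let $e\in T_q$ be a unit vector. Then $q$ has a neighborhood $V$ such that $\partial_eu\ge0$ in $V\cap\Omega$ for all $u\in\U$.
\end{lem}

\begin{proof}
We work in a small ball around $q$, independent of $u$, which we shrink finitely many times. Set $d(x):=\dist(x,\partial\Omega)$ and $v:=u/\lambda$, extended by zero.

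\smallskip
\noindent{\bf Step 1: Preliminary bounds.}
By \eqref{eq:energy}, $\int_\Omega f(u)\le\int_\Omega uf(u)+f(1)|\Omega|\le C$. Testing the equation with the bounded function $\tau\in W^{1,2}_0(\Omega)$ that solves $-\Delta\tau=1$, we get $\|v\|_{L^1(\Omega)}\le C$. Since $q\notin S$ and $\mathcal K$ is compact, near $q$ we have
$$
c_0\le-\Delta v=f(u)\le C,\qquad|\nabla f(u)|\le C|\nabla v|\qquad\text{in }\Omega.
$$
The extension of $v$ satisfies $-\Delta v\le C$ across $\partial\Omega$, so $v\le C$ by the mean value inequality. Barriers on exterior balls then give $v\le Cd$, and the interior gradient estimate gives $|\nabla v|\le C$. Comparison with a paraboloid in $B_{d(x)}(x)$ gives $v\ge cd^2$. Finally, $d$ is concave in $\overline\Omega$ and $e\in T_q$, so for $x\in\overline\Omega$ near $q$ and $s>0$ small we have $x+se\in\Omega$ and $d(x+se)\ge cs$.

\smallskip
\noindent{\bf Step 2: Monotonicity up to an error.}
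We use a comparison familiar from the obstacle problem. For $L>0$ and $s$ small, set $h_s:=v(\cdot+se)-v+Lsv$. Near $q$, with $C_1$ independent of $L$,
$$
-\Delta h_s\ge(Lc_0-C_1)s\quad\text{and}\quad h_s\ge-C_1s\quad\text{in }\Omega,\qquad h_s\ge0\quad\text{on }\partial\Omega.
$$
Fix a small $\delta>0$ and then a large $L$. For $x\in\Omega$ near $q$, the function $h_s+C_1s\,\delta^{-2}|\cdot-x|^2$ is superharmonic in $\Omega\cap B_\delta(x)$ and nonnegative on its boundary. Hence $h_s$ is nonnegative and superharmonic in $\Omega$ near $q$. Dividing by $s$ and letting $s\to0$, we see that $\psi:=\partial_ev+Lv\ge0$. Moreover $|\Delta\psi|\le C$.

\smallskip
\noindent{\bf Step 3: Removing the error.}
Fix $x\in\Omega$ near $q$, and set $s:=d(x)/2$ and $B:=B_{4s}(x)$. If $y\in\partial\Omega\cap B$, the segment from $x$ to $y+se$ has length at most $5s$ and, by concavity of $d$, stays at distance at least $cs$ from $\partial\Omega$. Since $|\Delta v|\le C\le Cv/d^2$, Harnack's inequality along this segment gives
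$$
h_s(y)=v(y+se)\ge\kappa:=c\,v(x).
$$
Thus $(\kappa-h_s)_+$, extended by zero outside $\Omega$, is subharmonic in $B$ and at most $\kappa$. By convexity a fixed fraction of $B$ lies outside $\Omega$, so the mean value inequality yields $h_s(x)\ge c\,v(x)$. On the other hand, Harnack's inequality for $\psi$ and $s^2\le Cv(x)$ give
$$
h_s(x)\le s\sup_{B_s(x)}\psi+Lsv(x)\le Cs\big(\psi(x)+v(x)\big).
$$
Hence $\partial_ev(x)\ge(c/s-C)\,v(x)$, which is positive when $x$ is close to $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bdry}]
Suppose that $S\ne\emptyset$.

\smallskip
\noindent{\bf Step 1: Choice of a direction.}
For $q\in\partial\Omega$, let $N_q:=\{\nu:\ \nu\cdot(x-q)\ge0\text{ for all }x\in\Omega\}$. This is the dual cone of $T_q$, and $T_q$ is the interior of the dual cone of $N_q$. Choose $p\in S$ with $\dim N_p$ maximal. The relative interior of $N_p$ meets $T_p$. Otherwise some $\nu\ne0$ would satisfy $\nu\cdot T_p\ge0\ge\nu\cdot N_p$, which gives $\nu\in N_p$ and then $|\nu|^2\le0$. Let $e$ be a unit vector in the intersection, and choose coordinates $x=(x',x_n)$ with $p=0$ and $e=e_n$. Then $\Omega\subset\{x_n>0\}$.

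We claim that $e\in T_q$ for every $q\in S_0:=S\cap\{x_n=0\}$. Indeed, $\nu\mapsto\nu\cdot q$ is nonnegative on $N_p$ and vanishes at the relative interior point $e$. So $q\perp N_p$, and therefore $N_p\subset N_q$. By maximality the two cones span the same space. Hence $q\perp N_q$, which gives $N_q\subset N_p$. Thus $T_q=T_p\ni e$.

\smallskip
\noindent{\bf Step 2: Choice of a cylinder.}
By the claim, the compactness of $S_0$, and convexity, there is $\ell>0$ with $S_0+\ell e\subset\Omega$. Choose a bounded open set $D\subset\R^{n-1}$ with
$$
S_0\subset D\times\{0\},\qquad\overline D\times\{\ell\}\subset\Omega.
$$
Lemma~\ref{lem:mono} applies at every point of the compact set $\overline\Omega\cap(\partial D\times\{0\})$. So there is $\mu_0\in(0,\ell/2)$ such that
\begin{equation}\label{eq:lateral}
\partial_nu\ge0\quad\text{in }\Omega\cap\big(\partial D\times(0,2\mu_0)\big)\qquad\text{for all }u\in\U.
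\end{equation}

\smallskip
\noindent{\bf Step 3: Moving planes.}
We follow Berestycki and Nirenberg \cite{BN}. Fix $u\in\U$, and for $0<\mu\le\mu_0$ set
$$
\Sigma_\mu:=\Omega\cap\big(D\times(0,\mu)\big),\qquad w_\mu(x):=u(x',2\mu-x_n)-u(x).
$$
For $x\in\overline{\Sigma_\mu}$ with $x_n<\mu$, the reflected point lies strictly between $x$ and $(x',\ell)$, hence in $\Omega$. By \eqref{eq:lateral} and $u\ge0$, we have $w_\mu\ge0$ on $\partial\Sigma_\mu$. Also $-\Delta w_\mu=c_\mu w_\mu$ in $\Sigma_\mu$, where $0\le c_\mu\le\lambda\max_{[0,\max u]}f'$. For such equations the maximum principle holds in open subsets of $\Omega$ whose measure is small, depending on this bound \cite{BN}. Hence $w_\mu\ge0$ in $\Sigma_\mu$ for small $\mu$.

Whenever $w_\mu\ge0$, it is strictly positive in $\Sigma_\mu$. Indeed, it is superharmonic, and the downward vertical line from any point of $\Sigma_\mu$ leaves $\Sigma_\mu$ at a point of $\partial\Omega$, where $w_\mu>0$. So for $\mu'$ slightly larger than $\mu$, the function $w_{\mu'}$ is positive on a compact set that fills all but a small measure of $\Sigma_{\mu'}$. The same maximum principle then gives $w_{\mu'}\ge0$. By continuity, $w_\mu\ge0$ for all $\mu\le\mu_0$.

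Taking $\mu=(x_n+\mu_0)/2$, we obtain $u(x',x_n)\le u(x',\mu_0)$ in $\Sigma_{\mu_0}$. Since $(0,\mu_0)\in\Omega$, the right-hand side is bounded uniformly over $\U$ for $x'$ near $0$, by \eqref{eq:local}. This contradicts $0\in S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Bahri, P.-L. Lions, \emph{Solutions of superlinear elliptic equations and their Morse indices}, Comm. Pure Appl. Math. 45 (1992), 1205--1215.

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BMS} L. Brasco, R. Magnanini, P. Salani, \emph{The location of the hot spot in a grounded convex conductor}, Indiana Univ. Math. J. 60 (2011), 633--659.

\bibitem{C1} X. Cabr\'e, \emph{Estimates controlling a function by only its radial derivative and applications to stable solutions of elliptic equations}, arXiv:2211.13033.

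\bibitem{C2} X. Cabr\'e, \emph{H\"older regularity of stable solutions to semilinear elliptic equations up to $\R^9$: full quantitative proofs}, arXiv:2205.11352.

\bibitem{CC} X. Cabr\'e, A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. 238 (2006), 709--733.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CS} L. Caffarelli, S. Salsa, \emph{A geometric approach to free boundary problems}, Graduate Studies in Mathematics 68, Amer. Math. Soc., 2005.

\bibitem{DF} E. N. Dancer, A. Farina, \emph{On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications}, Proc. Amer. Math. Soc. 137 (2009), 1333--1338.

\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

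\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Uniform boundedness for finite Morse index solutions to supercritical semilinear elliptic equations}, Comm. Pure Appl. Math. 77 (2024), no.~1. Statement numbers refer to arXiv:2106.10959.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, \emph{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem{K} K. Kumagai, \emph{Uniformly boundedness of finite Morse index solutions to semilinear elliptic equations with rapidly growing nonlinearities in two dimensions}, arXiv:2505.08702.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Nonexistence results for nonlocal equations with critical and supercritical nonlinearities}, Comm. Partial Differential Equations 40 (2015), 115--133.

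\bibitem{S} R. Schaaf, \emph{Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry}, Adv. Differential Equations 5 (2000), 1201--1220.

\end{thebibliography}

\end{document}
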